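# A short proof of Akbarov's theorem on smooth envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akbarov proved that $C^\infty(M)$ is the smooth envelope of a subalgebra $A$ exactly when $A$ has the same spectrum and the same tangent spaces as $M$. His proof uses a theory of locally convex jet bundles and the Dauns–Hofmann theorem. We prove the full theorem from Taylor's formula and Schur's lemma. We then show, separately, that the commutation condition on his test homomorphisms can be dropped.

## 1. The theorem

An *algebra* is a unital complex $*$-algebra with a Hausdorff locally convex topology, a continuous involution and a separately continuous product. A *morphism* is a continuous unital $*$-homomorphism. We write $A^\star$ for the dual of $A$, with the topology of uniform convergence on totally bounded sets.

As in [1], algebras are taken to be *stereotype*. This class contains all Fréchet algebras, and its definition requires $A\to A^{\star\star}$ to be a topological isomorphism. We use only one immediate consequence, and only in the proof of necessity:

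**(S)** If $T\subset A^\star$ is compact, the seminorm $a\mapsto\sup_{t\in T}|t(a)|$ is continuous.

For a unital $C^*$-algebra $B$ and a multi-index $m\in\mathbb N^r$, let
$$B[m]=B[\tau_1,\dots,\tau_r]/(\tau_1^{m_1+1},\dots,\tau_r^{m_r+1}),$$
where the $\tau_i$ are central and self-adjoint. This is a Banach $*$-algebra with norm $\|\sum b_k\tau^k\|=\sum\|b_k\|$, and $B[0]=B$. Any product of more than $|m|$ elements with zero constant term vanishes.

A morphism $\varphi=\sum_k\varphi_k\tau^k:A\to B[m]$ is *differential* if $\varphi_k(A)$ commutes with $\varphi_0(A)$ for every $k\ne0$. This is one of the three equivalent forms of the definition in [1].

A *smooth extension* of $A$ is a morphism $\sigma:A\to A'$ with dense range through which every differential morphism $A\to B[m]$ factors. A *smooth envelope* of $A$ is a smooth extension that itself factors through every smooth extension of $A$. All these factorizations are unique, by density.

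Let $M$ be a smooth manifold, and let $\mathcal E(M)=C^\infty(M,\mathbb C)$ with its usual complete topology. Let $A\subset\mathcal E(M)$ be an algebra, with its own topology, whose inclusion is a morphism. We use two invariants of $A$.

- $\operatorname{Spec}A\subset A^\star$ is the space of morphisms $A\to\mathbb C$.
- For $s\in M$, $T_sA$ is the real vector space of those $\delta\in A^\star$ with
$$\delta(a^*)=\overline{\delta(a)},\qquad \delta(ab)=a(s)\delta(b)+\delta(a)b(s).$$

**Theorem 1** (Akbarov [1, §6]). *The inclusion $A\to\mathcal E(M)$ is a smooth envelope if and only if both of the following hold.*

**(i)** *The evaluation map $\mathrm{ev}:M\to\operatorname{Spec}A$ is an exact covering. That is, it is injective, and every compact subset of $\operatorname{Spec}A$ lies in $\mathrm{ev}(K)$ for some compact $K\subset M$.*

**(ii)** *For every $s\in M$, the natural map $T_sM\to T_sA$ is bijective.*

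## 2. Previous work and what is new

Theorem 1 is the "key representation" theorem of [1]. It reappears as Theorem 6.1.32 of Akbarov's monograph [2], where I have seen the statement but not the proof. I know of no independent proof, so the comparison below is with [1].

The analogue for continuous functions is in [1, §5] and [3]. For a different notion of envelope, Aristov [4] obtains $C^\infty(\mathbb R^n)$ from the polynomial algebra by smooth functional calculus.

The proof of sufficiency in [1] has four parts:

1. It develops locally convex bundles and jet bundles, and relates differential operators to bundle morphisms.
2. It compares the jet bundles of $A$ and $\mathcal E(M)$.
3. It assembles the extension of a differential morphism from its fibres by the Dauns–Hofmann theorem.
4. It proves the universal property by an induction with the Newton–Leibniz formula along curves.

**The new proof uses none of these.** In an irreducible representation, a differential morphism is given by Taylor's formula (1). This yields the estimate (2), and the morphism extends by continuity. No fibres have to be glued, because only an upper bound is needed. The universal property follows from completeness of $\mathcal E(M)$.

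Section 3 contains the whole proof, including the density theorem of Nachbin that [1] quotes. Besides basic calculus on manifolds, it uses these textbook facts:

- Polynomials are dense in $\mathcal E(W)$ for every open $W\subset\mathbb R^q$.
- A pointwise closed equicontinuous subset of $A^\star$ is compact (Alaoglu–Bourbaki; [7, III.4]).
- States separate the points of a $C^*$-algebra, and $\|b\|=\sup_\pi\|\pi(b)\|$ over irreducible representations $\pi$. Each such $\pi$ maps the centre to scalars (Schur's lemma). See [6, Chapters 3 and 5].

Sufficiency is proved without using that $A$ is stereotype. Section 4, which is not needed for Theorem 1, adds a strengthening: under (i) and (ii), *every* morphism $A\to B[m]$ extends to $\mathcal E(M)$.

Some ingredients are borrowed. Taking coordinates from $A$ and making $\varphi_0(A)$ central both occur in [1], and our proof of necessity is essentially Akbarov's. That two homomorphisms first differ by a derivation is a standard observation in deformation theory.

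## 3. Proof of Theorem 1

A morphism from a dense $*$-subalgebra into $B[m]$ or $\mathcal E(M)$ extends uniquely to a morphism of the whole algebra. Indeed, it extends linearly by completeness, and multiplicativity follows by taking limits in one variable at a time.

In Steps 0–3 we assume (i) and (ii).

### Step 0. Coordinates and density

This is Nachbin's theorem [5], with its standard proof.

By the injectivity in (ii), the differentials of the real elements of $A$ span every cotangent space. So every point lies in a chart whose coordinates are real elements of $A$. Call such a chart an *$A$-chart*.

Let $K\subset M$ be compact, and let $U$ be a relatively compact open neighbourhood of $K$. Cover $\overline U$ by finitely many $A$-charts. The pairs of points of $\overline U$ that lie in no common chart of this cover form a compact set missing the diagonal. By the injectivity in (i), finitely many real elements of $A$ separate all these pairs.

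These elements and the chart coordinates form a map $y=(y_1,\dots,y_q):M\to\mathbb R^q$ that is injective and immersive on $\overline U$. It therefore embeds $U$. Hence every $f\in\mathcal E(M)$ agrees near $K$ with $F\circ y$ for some $F\in\mathcal E(\mathbb R^q)$. Approximating $F$ by polynomials shows that **$A$ is dense in $\mathcal E(M)$.**

### Step 1. Taylor's formula

**Lemma.** *Let $(x_1,\dots,x_d)$ be an $A$-chart around $s$. Let $\varphi:A\to B[m]$ be a morphism with $\varphi_0(a)=a(s)1$ for all $a$, and put $\nu_i=\varphi(x_i)-x_i(s)1$. Then*
$$\varphi(a)=\sum_{|\alpha|\le|m|}\frac{\partial^\alpha a(s)}{\alpha!}\,\nu^\alpha\qquad(a\in A),\tag{1}$$
*where the derivatives are taken in this chart.*

*Proof.* The $\nu_i$ are self-adjoint, commute, and have zero constant term. In particular $\nu^\alpha=0$ for $|\alpha|>|m|$. By the Leibniz rule, the right side of (1) defines a morphism $\psi:A\to B[m]$. It satisfies $\psi_0=\varphi_0$ and $\psi(x_i)=\varphi(x_i)$.

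We prove $\varphi_k=\psi_k$ by induction on $|k|$. Let $k\neq0$, assume equality in all lower degrees, and put $\delta=\varphi_k-\psi_k$. Subtract the coefficients of $\tau^k$ in $\varphi(ab)=\varphi(a)\varphi(b)$ and $\psi(ab)=\psi(a)\psi(b)$. This gives
$$\delta(ab)=a(s)\delta(b)+\delta(a)b(s).$$
So $\omega\circ\delta\in T_sA$ for every state $\omega$ of $B$. By (ii), $\omega\circ\delta$ is given by a vector in $T_sM$. This vector annihilates the coordinates $x_i$, so it is zero. States separate points, so $\delta=0$. ∎

### Step 2. The inclusion is a smooth extension

Let $\varphi:A\to B[m]$ be differential. Replace $B$ by the $C^*$-subalgebra generated by all the coefficients $\varphi_k(a)$. Since $A$ is commutative and $\varphi$ is differential, $\varphi_0(A)$ is now central in $B$.

The set
$$T=\{\chi\in\operatorname{Spec}A:\ |\chi(a)|\le\|\varphi_0(a)\|\text{ for all }a\in A\}$$
is equicontinuous and pointwise closed, hence compact. By (i), $T\subset\mathrm{ev}(K)$ for some compact $K\subset M$. Cover $K$ by finitely many compact sets $K_j$, each inside an $A$-chart $(x_{j1},\dots,x_{jd})$, and put
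$$\nu_{ji}=\varphi(x_{ji})-\varphi_0(x_{ji})\in B[m].$$

Let $\pi:B\to\mathcal B(H)$ be an irreducible representation. Applied coefficientwise, it gives a contractive morphism $B[m]\to\mathcal B(H)[m]$. By Schur's lemma, $\pi\varphi_0=\chi\cdot1$ for some $\chi\in T$. So $\chi=\mathrm{ev}_s$ with $s$ in some $K_j$.

The Lemma applies to $\pi\varphi$, with $\nu_i=\pi(\nu_{ji})$. Take norms in (1), and then take the supremum over $\pi$. For every $k$ and every $a\in A$ we obtain
$$\|\varphi_k(a)\|\le\max_j\sum_{|\alpha|\le|m|}\frac{\|\nu_j^{\alpha}\|}{\alpha!}\,\sup_{K_j}|\partial^\alpha a|.\tag{2}$$

The right side is a continuous seminorm on $\mathcal E(M)$. Since $A$ is dense, $\varphi$ extends to a morphism $\mathcal E(M)\to B[m]$.

### Step 3. The inclusion factors through every smooth extension

For a compact set $K$ inside a chart and $m\in\mathbb N^d$, define
$$J:\mathcal E(M)\to C(K)[m],\qquad Jf=\sum_{k\le m}\frac{\partial^kf|_K}{k!}\,\tau^k.$$
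This is a morphism, and it is differential because $C(K)$ is commutative. The seminorms $\|Jf\|$, over all such $J$, define the topology of $\mathcal E(M)$.

Let $\sigma:A\to A'$ be a smooth extension. Each $J|_A$ equals $J'\sigma$ for some morphism $J'$ on $A'$, so $\|Ja\|=\|J'\sigma(a)\|$. Hence $\sigma(a)\mapsto a$ is a well-defined continuous $*$-homomorphism from $\sigma(A)$ to $\mathcal E(M)$. Since $\sigma(A)$ is dense, it extends to $A'$.

This proves sufficiency.

### Step 4. Necessity

Suppose the inclusion is a smooth extension. Then $A$ is dense, so the maps in (i) and (ii) are injective.

Let $\delta\in T_sA$. The differential morphism $a\mapsto a(s)+\delta(a)\tau$ into $\mathbb C[\tau]/(\tau^2)$ extends to $\mathcal E(M)$. By density, the constant term of the extension is $\mathrm{ev}_s$. Its $\tau$-coefficient is therefore a real point derivation of $\mathcal E(M)$ at $s$, that is, a tangent vector. It restricts to $\delta$, which proves (ii).

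Let $T\subset\operatorname{Spec}A$ be compact. By (S), the evaluation map $A\to C(T)$ is a morphism, so it extends to a morphism $\theta:\mathcal E(M)\to C(T)$. By continuity, there is a compact $K\subset M$ such that $\theta$ annihilates every function vanishing near $K$.

For $t\in T$, the character $\chi(f)=\theta(f)(t)$ extends $t$. Suppose that $\ker\chi$ has no common zero in $K$. Then some finite sum $f=\sum|f_i|^2\in\ker\chi$ is positive on $K$. Choosing $g$ with $fg=1$ near $K$ gives $1=\chi(fg)=0$, a contradiction.

So $\ker\chi\subset\ker\mathrm{ev}_s$ for some $s\in K$, and therefore $\chi=\mathrm{ev}_s$. Thus $T\subset\mathrm{ev}(K)$, which proves (i). ∎

## 4. A strengthening: the commutation condition can be dropped

**Theorem 2.** *Under (i) and (ii), every morphism $\varphi:A\to B[m]$ extends to $\mathcal E(M)$. Consequently, Theorem 1 remains true if the differential morphisms are replaced by any class of morphisms into the algebras $B[m]$ that contains those with $B$ commutative.*

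*Proof.* The second assertion follows from the first, because Steps 3 and 4 use only commutative $B$.

Choose $T$ and $K$ as in Step 2; this choice depends only on $\varphi_0$. Choose $U$ and $y$ for this $K$ as in Step 0. The tubular neighbourhood theorem gives an open set $W\supset y(U)$ in $\mathbb R^q$ and a smooth map $\rho:W\to U$ with $\rho\circ y=\mathrm{id}_U$. Let $R$ be the closure of $\varphi(A)$, a commutative Banach $*$-algebra, and put $u_i=\varphi(y_i)$.

*Functional calculus.* We first construct a morphism $\Psi:\mathcal E(W)\to R$ that sends each coordinate function $t_i$ to $u_i$. This is the classical Fourier calculus for elements of polynomial growth (cf. [8], [4]).

For self-adjoint $w\in B[m]$, expand $e^{iw}$ in the Dyson series around the unitary group generated by the constant term $w_0$. Terms with more than $|m|$ factors $w-w_0$ vanish, so
$$\|e^{iw}\|\le\sum_{j\le|m|}\|w\|^j/j!.$$
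Write $F\in C_c^\infty(\mathbb R^q)$ as $F(t)=\int\hat F(\xi)e^{i\xi\cdot t}d\xi$. By the bound above,
$$\Theta(F)=\int\hat F(\xi)\,e^{i\xi\cdot u}\,d\xi$$
defines a continuous $*$-homomorphism $C_c^\infty(\mathbb R^q)\to R$.

Every character $\chi$ of the commutative $C^*$-algebra $\overline{\varphi_0(A)}$ satisfies $\chi\varphi_0=\mathrm{ev}_s$ for some $s\in K$. Fourier inversion then gives
$$\chi(\Theta_0(F))=F(y(s)).\tag{3}$$

Take a real $h\in C_c^\infty(W)$ equal to $1$ near $y(K)$. We can write $h-h^2=(h-h^2)g^{|m|+1}$ with $g\in C_c^\infty(\mathbb R^q)$ vanishing on $y(K)$. By (3), $\Theta(g)$ has zero constant term, so $\Theta(h-h^2)=0$. Thus $1-\Theta(h)$ is an idempotent. Its constant term is zero by (3), so it is nilpotent, and hence $\Theta(h)=1$.

It follows that $\Psi(F)=\Theta(hF)$ is a morphism $\mathcal E(W)\to R$. Translating $\hat h$ gives $\Psi(e^{i\xi\cdot t})=e^{i\xi\cdot u}$. Differentiating at $\xi=0$ gives $\Psi(t_i)=u_i$.

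*The extension.* Define a morphism $\psi:\mathcal E(M)\to R$ by $\psi(f)=\Psi(f\circ\rho)$. By (3), $\psi_0=\varphi_0$ on $A$.

Let $k\neq0$, and suppose that $\varphi$ and $\psi|_A$ agree in all degrees below $|k|$. Then $\delta=\varphi_k-\psi_k|_A$ satisfies
$$\delta(ab)=\varphi_0(a)\delta(b)+\delta(a)\varphi_0(b).$$
Since $R$ is commutative, $[\varphi(a)-\psi(a),\varphi(b)]=0$. The coefficient of $\tau^k$ in this identity shows that $\delta$ takes values in the commutant $D$ of $\varphi_0(A)$ in $B$.

Let $\omega$ be a pure state of $D$, extended to a bounded functional on $B$. Since $\varphi_0(A)$ is central in $D$, Schur's lemma gives $s\in K$ with $\omega(\varphi_0(a)c)=a(s)\omega(c)$ for all $a\in A$ and $c\in D$. Hence $\omega\circ\delta\in T_sA$, and by (ii) it is given by some $v\in T_sM$.

For a polynomial $F$ we have $F\circ y\in A$ and $\varphi(F\circ y)=\Psi(F)$. Therefore
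$$\omega\big(\Psi_k(F)-\Psi_k(F\circ y\circ\rho)\big)=v(F\circ y).$$
By density, this identity holds for all $F\in\mathcal E(W)$. Take $F=f\circ\rho$ with $f\in\mathcal E(M)$. The left side is then $0$ and the right side is $v(f)$, so $v=0$.

Pure states separate the points of $D$, so $\delta=0$. By induction, $\psi$ extends $\varphi$. ∎

## 5. A remark on the duality application in [1]

From Theorem 1, [1] goes on to derive a smooth duality for products of a compactly generated abelian Lie group and a compact Lie group. I do not reprove that application. With the definition of differential morphism printed in [1], it fails for $G=\mathbb Z\times S_3$.

The group algebra of $G$ is $L\oplus L\oplus M_2(L)$, where $L=\mathbb C[z,z^{-1}]\subset\mathcal E(\mathbb T)$. Let $\varphi$ be a differential morphism on it. Suppose that $k\neq0$ is of least degree such that $\varphi_k$ is nonzero on $M_2(L)$. On that summand,
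$$\varphi_k(ab)=\varphi_0(a)\varphi_k(b)+\varphi_k(a)\varphi_0(b)=\varphi_k(ba).$$
So the kernel of $\varphi_k$ there is a subalgebra containing all commutators. Commutators generate $M_2(L)$, a contradiction. Thus $\varphi=\varphi_0$ on $M_2(L)$, and this restriction extends to the $C^*$-completion $C(\mathbb T,M_2)$.

By Theorem 1 for $L$ and the argument of Step 3, the smooth envelope is
$$\mathcal E(\mathbb T)\oplus\mathcal E(\mathbb T)\oplus C(\mathbb T,M_2),$$
whereas [1] has $\mathcal E(\mathbb T,M_2)$ as the last summand.

View the dual of this envelope as a space of functions of $(n,g)\in G$. It contains the function $n$ and the character $\chi(g)$ of the two-dimensional irreducible representation. It does not contain $n\chi(g)$, which takes the value $2n$ at the norm-one element $z^nI_2$. So the dual is not closed under pointwise multiplication, as the duality would require. Theorem 1 is unaffected.

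## References

1. S. S. Akbarov, *Continuous and smooth envelopes of topological algebras*, arXiv:1303.2424. Published in two parts in Itogi Nauki Tekh. Sovrem. Mat. Prilozh. Temat. Obz. **129** (2017), 3–133, and **130** (2017), 3–112. Citations refer to the arXiv text.
2. S. S. Akbarov, *Stereotype dualities in geometry* (in Russian), arXiv:2311.05131.
3. S. S. Akbarov, *An algebra of continuous functions as a continuous envelope of its subalgebras*, Funktsional. Anal. i Prilozhen. **50**:2 (2016), 75–77.
4. O. Yu. Aristov, *Envelopes in the class of Banach algebras of polynomial growth and $C^\infty$-functions of a finite number of free variables*, arXiv:2401.10199.
5. L. Nachbin, *Sur les algèbres denses de fonctions différentiables sur une variété*, C. R. Acad. Sci. Paris **228** (1949), 1549–1551.
6. G. J. Murphy, *$C^*$-Algebras and Operator Theory*, Academic Press, 1990.
7. H. H. Schaefer, *Topological Vector Spaces*, Springer, 1971.
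8. I. Colojoară and C. Foiaş, *Theory of Generalized Spectral Operators*, Gordon and Breach, 1968.
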